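\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb R^n}
\newcommand{\bb}{\mathbf b}
\newcommand{\ff}{\mathbf f}
\newcommand{\Tb}{T_{\mathbf b}}
\newcommand{\Tpi}{T_{\Pi\mathbf b}}
\newcommand{\Rb}{\mathcal R_{\mathbf b}}
\newcommand{\AS}{\mathcal A_{\mathcal S,\Gamma}}
\newcommand{\av}[1]{\langle #1\rangle_Q}
\newcommand{\uw}{\underline w}
\newcommand{\e}{\varepsilon}
\newcommand{\cz}{Calder\'on--Zygmund }

\begin{document}

\title[Optimal bounds for iterated commutators]
{Optimal weighted bounds for iterated commutators of multilinear singular integrals}
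\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal dependence on the weight in the estimates of P\'erez, Pradolini, Torres and Trujillo-Gonz\'alez for iterated commutators of $m$-linear \cz operators. For multiple weights of characteristic at most $K$, the best constant in the $m$-th power of their end-point estimate has order $K^2\log\log K$ if $m\ge2$, and $K^2\log K$ if $m=1$. In particular, the logarithm in the linear estimate of Lerner, Ombrosi and Rivera-R\'ios is necessary. We also identify the optimal power of $K$ in the strong type estimate, for all exponents. The results extend to commutators of any order and hold in every dimension.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $T$ be a linear \cz operator and let $b\in BMO$. By a theorem of Coifman, Rochberg and Weiss \cite{CRW}, the commutator
$$[b,T]f=bT(f)-T(bf)$$
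is bounded on $L^p(\RN)$ for $1<p<\infty$. At $p=1$ it obeys the $L\log L$ distributional inequality of P\'erez \cite{P}. Both facts persist for Muckenhoupt weights, and one would like to know how the constants depend on the weight. For $p>1$ this was settled by Chung, Pereyra and P\'erez \cite{CPP}, and recently for the weak type by Mair, Ram\'irez and Stockdale \cite{MRS}. At the end-point, write
$$\Phi_k(t)=t(1+\log^+t)^k .$$
If $\|b\|_{BMO}\le1$, the commutator $T_b^k$ of order $k$ satisfies
\begin{equation}\label{linear}
w(\{|T_b^kf|>t\})\lesssim [w]_{A_1}[w]_{A_\infty}^k\log(e+[w]_{A_\infty})\int_{\RN}\Phi_k\Big(\frac{|f|}t\Big)w .
\end{equation}
This is due to Lerner, Ombrosi and Rivera-R\'ios \cite{LORR} for $k=1$, and to Iba\~nez-Firnkorn and Rivera-R\'ios \cite{IR} for larger $k$. For $T$ itself the bound $[w]_{A_1}\log(e+[w]_{A_1})$ of \cite{LOP} was shown to be optimal by Lerner, Nazarov and Ombrosi \cite{LNO}. As far as we know, the corresponding question for commutators has remained open.

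Our subject is the multilinear form of these problems. Let $T$ be an $m$-linear \cz operator \cite{GT} and put
$$[b,T]_j(\ff)=bT(\ff)-T(f_1,\dots,bf_j,\dots,f_m).$$
Given $k\ge1$, symbols $\bb=(b_1,\dots,b_k)$ and a map $\pi:\{1,\dots,k\}\to\{1,\dots,m\}$, let
$$\Tb=[b_1,[b_2,\dots[b_k,T]_{\pi(k)}\dots]_{\pi(2)}]_{\pi(1)},\qquad k_j=\#\pi^{-1}(j).$$
Thus $k_j$ symbols act in the $j$-th entry. When $k=m$ and all $k_j=1$, this is the iterated commutator $\Tpi$ of \cite{PPTT}.

The appropriate weights were found by Lerner, Ombrosi, P\'erez, Torres and Trujillo-Gonz\'alez \cite{LOPTT}. For $\vec P=(p_1,\dots,p_m)$ and $1/p=\sum_j1/p_j$, one says that $\vec w\in A_{\vec P}$ if
\begin{equation}\label{AP}
[\vec w]_{A_{\vec P}}=\sup_Q\,\av{\nu_{\vec w}}^{1/p}\prod_{j=1}^m\av{w_j^{1-p_j'}}^{1/p_j'}<\infty,
\qquad \nu_{\vec w}=\prod_{j=1}^mw_j^{p/p_j}.
\end{equation}
Here $\av{\cdot}$ is the average over the cube $Q$, and the $j$-th factor is $(\inf_Qw_j)^{-1}$ if $p_j=1$. Many authors use the same symbol for the $p$-th power of \eqref{AP}.

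P\'erez, Pradolini, Torres and Trujillo-Gonz\'alez \cite{PPTT} proved that $\Tpi$ maps $\prod_jL^{p_j}(w_j)$ into $L^p(\nu_{\vec w})$ if $\vec w\in A_{\vec P}$ and $1<p_j<\infty$. For $\vec w\in A_{\vec1}$ they obtained
\begin{equation}\label{PPTT}
\nu_{\vec w}(\{|\Tpi(\ff)|>t^m\})^m\le C\prod_{j=1}^m\int_{\RN}\Phi_m\Big(\frac{|f_j|}t\Big)w_j,
\end{equation}
and they showed that $\Phi_m$ cannot be replaced by $\Phi_{m-1}$. Their constants depend on $\vec w$ in an unspecified way.

Several quantitative results have appeared since. With $q=\max(p,p_1',\dots,p_m')$, the sharp strong bound for $T$ is $[\vec w]_{A_{\vec P}}^q$ \cite{LMS,CR,LN}, and weak type bounds for $T$ are studied in \cite{NSS}. The conjugation method gives the exponent $(k+1)q$ for $\Tb$ \cite{DHL,BMMST}. Sparse bounds and two-weight estimates for $\Tb$ are due to Kunwar and Ou \cite{KO} and Li \cite{Li}, and quantitative $A_\infty$ estimates to Tan and Xue \cite{TX}.

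In this article we find the exact order of the constants in both theorems of \cite{PPTT}. All our lower bounds are attained by the multilinear Riesz transform $\mathcal R$ of Section~\ref{riesz}, which is a multiple of the Hilbert transform when $m=n=1$. In the statements the $f_j$ are bounded and compactly supported. We begin with the strong type.

\begin{theorem}\label{strong}
Let $T$ be an $m$-linear \cz operator, $1<p_1,\dots,p_m<\infty$, and
$$\gamma=\max(p,p_1',\dots,p_m')+\sum_{j=1}^mk_j\max(p,p_j').$$
There is a constant $C$, independent of $\vec w\in A_{\vec P}$ and $\bb$, such that
\begin{equation}\label{strongeq}
\|\Tb(\ff)\|_{L^p(\nu_{\vec w})}\le C\,[\vec w]_{A_{\vec P}}^{\gamma}\prod_{l=1}^k\|b_l\|_{BMO}\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)}.
\end{equation}
This is optimal for all $n$, $m$, $\vec P$ and $\pi$: there are $\bb\in BMO^k$ and $c>0$ such that, for every large $K$, the norm of $\Rb$ is at least $cK^\gamma$ for some $\vec w$ with $[\vec w]_{A_{\vec P}}\le K$.
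\end{theorem}

The contribution here is the optimality. The upper bound follows by known methods (compare \cite{DHL} and \cite[Section 3]{Li}); we include a short proof and claim no novelty for it.

Our main results are the next two theorems, which concern the end-point.

\begin{theorem}\label{upper}
Let $m\ge2$, let $T$ be an $m$-linear \cz operator, and let $\|b_l\|_{BMO}\le1$ for $1\le l\le k$. There is $C=C(n,m,k,T)$ such that for all $t>0$ and $\vec w\in A_{\vec 1}$, with $\nu=\nu_{\vec w}$,
\begin{equation}\label{uppereq}
\nu(\{|\Tb(\ff)|>t^m\})^m\le C\,[\vec w]_{A_{\vec1}}[\nu]_{A_\infty}^k\log\log(e^e+[\nu]_{A_\infty})\prod_{j=1}^m\int_{\RN}\Phi_k\Big(\frac{|f_j|}t\Big)w_j .
\end{equation}
In particular, if $[\vec w]_{A_{\vec1}}\le K$, the constant is at most $CK^{1+k/m}\log\log(e^e+K)$.
\end{theorem}

\begin{theorem}\label{lower}
Let $n,m,k\ge1$ and let $\pi$ be arbitrary. There are $b\in BMO$ and $c>0$ such that the following holds with $\bb=(b,\dots,b)$. For every large $K$ one can find $\vec w$ with $[\vec w]_{A_{\vec1}}\le K$, and nonzero $f_j\in L^1(w_j)$ with $0\le f_j\le1$, for which
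$$
\nu_{\vec w}(\{|\Rb(\ff)|>1\})^m\ge c\,K^{1+k/m}\,\mathcal L_m(K)\prod_{j=1}^m\int_{\RN}f_jw_j .
$$
Here $\mathcal L_1(K)=\log K$, and $\mathcal L_m(K)=\log\log K$ for $m\ge2$.
\end{theorem}

Consequently, the best constant in \eqref{PPTT} over all weights with $[\vec w]_{A_{\vec1}}\le K$ has order
$$K^2\log\log K\quad\text{if } m\ge2,\qquad\qquad K^2\log K\quad\text{if } m=1 .$$
Likewise \eqref{linear} is optimal for every $k$, and the first order end-point estimate of \cite{LOPTT} holds with the optimal constant $K^{1+1/m}\log\log K$ when $m\ge2$. Since the functions in Theorem~\ref{lower} are bounded by $1$, no improvement results from replacing $\Phi_k$ by a larger Young function.

The double logarithm arises as follows. We group the cubes of a sparse operator according to the product of the averages of the $f_j$, as in the linear arguments of \cite{DLR,LORR}. Each group contributes at most a fixed amount. When $m\ge2$, the $s$-th group can contribute this much only if the individual averages spread over a number of dyadic scales which is exponential in $s$. The function $\Phi_k$ penalizes large averages, and this leaves only $O(\log K)$ scales. Hence only $O(\log\log K)$ groups matter.

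We also record that the high power of the logarithm in \eqref{PPTT} is tied to the product form of that inequality. In an additive form, $\Tpi$ needs just one logarithm in each entry.

\begin{proposition}\label{additive}
Under the hypotheses of Theorem~\ref{upper} there is a constant $C$, depending also on $[\vec w]_{A_{\vec1}}$, such that for all $t_1,\dots,t_m>0$,
$$
\nu(\{|\Tb(\ff)|>t_1\cdots t_m\})\le C\sum_{j=1}^m\int_{\RN}\frac{|f_j|}{t_j}\Big(1+\log^+\frac{|f_j|w_j}{t_j\,\nu}\Big)^{k_j}w_j .
$$
\end{proposition}

Section~\ref{background} collects the known results we use and two elementary tools for the examples. Theorem~\ref{strong} is proved in Section~\ref{secstrong}, Theorem~\ref{upper} and Proposition~\ref{additive} in Section~\ref{secupper}, and Theorem~\ref{lower} in Section~\ref{seclower}. These three sections are independent of one another.

\section{Background definitions and estimates}\label{background}

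Weights are positive and finite almost everywhere. As in \cite{LOPTT,PPTT}, the components of $\vec w$ need not be locally integrable. Infima are essential infima. Unless we say otherwise, implicit constants depend only on $n$, $m$, $k$, $\vec P$ and $T$.

\subsection{\cz operators and sparse bounds}
An $m$-linear \cz operator is bounded from $L^{r_1}\times\dots\times L^{r_m}$ to $L^r$ for some $1<r_j<\infty$ with $1/r=\sum1/r_j$, and for $x\notin\bigcap_j\operatorname{supp}f_j$ it is given by integration against a kernel. With $\rho=\sum_j|x-y_j|$, the kernel is $O(\rho^{-mn})$, and it changes by $O(\rho^{-mn}\psi(|h|/\rho))$ when one variable is moved by $|h|\le\frac12\max_j|x-y_j|$. In \cite{GT,PPTT} one has $\psi(t)=t^\e$. We may allow any modulus of continuity with $\int_0^1\psi(t)\,dt/t<\infty$.

A family $\mathcal S$ of cubes from one dyadic grid is \emph{sparse} if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|Q|\lesssim|E_Q|$. For $\Gamma\subset\{1,\dots,k\}$ put
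$$\omega_{\Gamma,Q}=\prod_{l\in\Gamma}|b_l-\av{b_l}|,\qquad \Gamma_j=\pi^{-1}(j)\setminus\Gamma,$$
and
$$\AS(\ff)=\sum_{Q\in\mathcal S}\omega_{\Gamma,Q}\,\chi_Q\prod_{j=1}^m\av{\omega_{\Gamma_j,Q}|f_j|}.$$
We use the following result of Li \cite[Proposition 3.1]{Li}; the case $k_j\le1$ is \cite[Proposition 2.1]{KO}. Given $\bb$ and $\ff$, there are $3^n$ sparse families $\mathcal S_i$ such that
\begin{equation}\label{sparse}
|\Tb(\ff)|\lesssim\sum_{i=1}^{3^n}\ \sum_{\Gamma\subset\{1,\dots,k\}}\mathcal A_{\mathcal S_i,\Gamma}(\ff)\qquad\text{a.e.}
\end{equation}
By monotone convergence, it will be enough to estimate $\AS$ for finite $\mathcal S$.

\subsection{$A_\infty$ weights and Orlicz norms}
Let $[\sigma]_{A_\infty}=\sup_Q\sigma(Q)^{-1}\int_QM(\sigma\chi_Q)$, where $M$ is the Hardy--Littlewood maximal operator. Then (see \cite{HP})
\begin{equation}\label{Ainfty}
[\sigma]_{A_\infty}\le[\sigma]_{A_1},\qquad [\sigma]_{A_\infty}\lesssim\sup_Q\av\sigma\exp\av{-\log\sigma}.
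\end{equation}
If $\mathcal F$ is a finite sparse family and $P\in\mathcal F$ is maximal, then $\sigma(Q)\lesssim\int_{E_Q}M(\sigma\chi_P)$ for all $Q\in\mathcal F$ inside $P$. Hence
\begin{equation}\label{carleson}
\sum_{Q\in\mathcal F}\sigma(Q)\lesssim[\sigma]_{A_\infty}\,\sigma\Big(\bigcup_{Q\in\mathcal F}Q\Big).
\end{equation}

By \cite{HP}, $\av{\sigma^u}^{1/u}\le2\av\sigma$ for some $u>1$ with $u'\approx[\sigma]_{A_\infty}$. The H\"older and John--Nirenberg inequalities then give, uniformly in $r\ge1$,
\begin{equation}\label{JN0}
\Big(\frac1{\sigma(Q)}\int_Q|b-\av b|^r\sigma\Big)^{1/r}\lesssim r\,[\sigma]_{A_\infty}\|b\|_{BMO}.
\end{equation}
Suppose that all $\|b_l\|_{BMO}\le1$. By H\"older's inequality, for $0<r<\infty$,
\begin{equation}\label{JN}
\Big(\frac1{\sigma(Q)}\int_Q\omega_{\Gamma,Q}^r\,\sigma\Big)^{1/r}\le C_r[\sigma]_{A_\infty}^{\#\Gamma}.
\end{equation}

For an integer $i\ge0$ the function $\Phi_i$ is convex and submultiplicative. Let
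$$\|f\|_{\Phi_i,Q,\sigma}=\inf\Big\{\lambda>0:\ \int_Q\Phi_i(|f|/\lambda)\,\sigma\le\sigma(Q)\Big\},$$
and omit $\sigma$ when $\sigma=1$. Since \eqref{JN0} expresses exponential integrability with respect to $\sigma$, the generalized H\"older inequality (see \cite{PTru}) yields
\begin{equation}\label{holder}
\frac1{\sigma(Q)}\int_Q\omega_{\Gamma,Q}|f|\,\sigma\lesssim[\sigma]_{A_\infty}^{\#\Gamma}\|f\|_{\Phi_i,Q,\sigma}\qquad\text{if }\#\Gamma\le i .
\end{equation}

\subsection{Logarithmic symbols}
Given a family $\mathcal J$ of pairwise disjoint bounded intervals of $\mathbb R$, with centers $c_J$, define
$$\beta_{\mathcal J}(x)=\sum_{J\in\mathcal J}\log^+\frac{|J|}{2|x-c_J|}.$$

\begin{lemma}\label{bump}
Let $\beta=\beta_{\mathcal J}$, $0<\e\le1/2$ and $u=e^{(1-\e)\beta}$. Then $[u]_{A_1}\lesssim1/\e$ and $\|\beta\|_{BMO}\lesssim1$, with absolute constants. For $J\in\mathcal J$,
$$u(J)=|J|/\e,\qquad u(J\cap\{1/\e<\beta<2/\e\})=(e^{-1}-e^{-2})|J|/\e .$$
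\end{lemma}

\begin{proof}
The identities follow from $|J\cap\{\beta>s\}|=e^{-s}|J|$. On $J$ the weight $u$ is a multiple of $|x-c_J|^{\e-1}$, whose $A_1$ constant is $O(1/\e)$. This gives the $A_1$ condition for intervals $Q$ contained in a member of $\mathcal J$. For any other $Q$, each nontrivial intersection $Q\cap J$ shares an endpoint with $J$. So $\inf_{Q\cap J}u=1$ and $u(Q\cap J)\lesssim|Q\cap J|/\e$. As $u=1$ outside the intervals of $\mathcal J$ and $u\ge1$ everywhere, the $A_1$ condition follows again. Finally, $\beta/2$ is the logarithm of a weight with bounded $A_1$ constant, so $\|\beta\|_{BMO}\lesssim1$.
\end{proof}

\subsection{The multilinear Riesz transform}\label{riesz}
Write points of $\RN$ as $x=(x^1,x')$ with $x^1\in\mathbb R$. The operator
$$\mathcal R(\ff)(x)=\mathrm{p.v.}\int_{(\RN)^m}\frac{x^1-y_1^1}{(\sum_j|x-y_j|^2)^{(mn+1)/2}}\prod_{j=1}^mf_j(y_j)\,dy$$
is an $m$-linear \cz operator \cite{GT}.

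Our examples will be built on the line, with test functions supported in $[-1,1]$. To pass to $\RN$, regard the weights and symbols as functions of $x^1$, and multiply the test functions by $\chi_{[0,1]^{n-1}}(x')$. This preserves the characteristics of the weights and the norms of the symbols and test functions. Fix $x'\in[0,1]^{n-1}$, integrate out $y_1',\dots,y_m'$, and drop the superscripts. For $x\in[-1,1]\setminus\operatorname{supp}f_1$ we obtain
\begin{equation}\label{formula}
\Rb(\ff)(x)=\int_{[-1,1]^m}\kappa(x,y)\prod_{l=1}^k\big(b_l(x)-b_l(y_{\pi(l)})\big)\prod_{j=1}^mf_j(y_j)\,dy,
\end{equation}
where, uniformly in $x'$,
\begin{equation}\label{kappa}
\operatorname{sgn}\kappa(x,y)=\operatorname{sgn}(x-y_1),\qquad|\kappa(x,y)|\approx\frac{|x-y_1|}{(\sum_j|x-y_j|)^{m+1}}.
\end{equation}
We shall use only \eqref{formula} and \eqref{kappa}, so the examples work in every dimension.

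\section{Proof of Theorem \ref{strong}}\label{secstrong}

Put $q_0=p$ and $\sigma_0=\nu_{\vec w}$, and for $1\le j\le m$ put $q_j=p_j'$ and $\sigma_j=w_j^{1-p_j'}$. Then $q=\max_jq_j>1$, and
\begin{equation}\label{sym}
\sum_{j=0}^m\frac1{q_j}=m,\qquad\prod_{j=0}^m\sigma_j^{1/q_j}=1,\qquad[\vec w]_{A_{\vec P}}=\sup_Q\prod_{j=0}^m\av{\sigma_j}^{1/q_j}.
\end{equation}

\subsection{The upper bound}
We follow the scheme of \cite{LMS}. Let $K=[\vec w]_{A_{\vec P}}$ and $\|b_l\|_{BMO}\le1$. By \eqref{sym},
$$\prod_{j=0}^m\big(\av{\sigma_j}\exp\av{-\log\sigma_j}\big)^{1/q_j}\le K,$$
and each factor is at least $1$ by Jensen's inequality. So \eqref{Ainfty} gives $[\sigma_j]_{A_\infty}\lesssim K^{q_j}$, and for every $\Gamma$,
$$D:=[\sigma_0]_{A_\infty}^{\#\Gamma}\prod_{j=1}^m[\sigma_j]_{A_\infty}^{\#\Gamma_j}\lesssim K^{\gamma-q}.$$

Write $|f_j|=h_j\sigma_j$, so that $\|f_j\|_{L^{p_j}(w_j)}=\|h_j\|_{L^{p_j}(\sigma_j)}$. If $p\le1$, let $\theta=p$ and $\mathcal N=\{1,\dots,m\}$. If $p>1$, let $\theta=1$, $\mathcal N=\{0,\dots,m\}$ and $p_0=p'$, and choose $h_0\ge0$ of norm one in $L^{p_0}(\sigma_0)$ which norms $\AS(\ff)$. In both cases $\sum_{j\in\mathcal N}1/p_j=1/\theta$.

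Fix $1<r<\min_{j\in\mathcal N}p_j$ and let $H_j(Q)=(\sigma_j(Q)^{-1}\int_Qh_j^r\sigma_j)^{1/r}$. Use subadditivity of $t\mapsto t^p$ if $p\le1$, and pair with $h_0$ if $p>1$. H\"older's inequality, \eqref{JN} and \eqref{sym} give
\begin{align*}
\|\AS(\ff)\|_{L^p(\sigma_0)}^\theta
&\lesssim D^\theta\sum_{Q\in\mathcal S}\sigma_0(Q)\prod_{j=1}^m\av{\sigma_j}^\theta\prod_{j\in\mathcal N}H_j(Q)^\theta\\
&\le(DK)^\theta\sum_{Q\in\mathcal S}\prod_{j\in\mathcal N}\big(\sigma_j(Q)^{1/p_j}H_j(Q)\big)^\theta .
\end{align*}
By \eqref{sym} and H\"older's inequality, $|E_Q|^m\le\prod_{j=0}^m\sigma_j(E_Q)^{1/q_j}$. Hence the numbers $z_j=(\sigma_j(Q)/\sigma_j(E_Q))^{1/q_j}\ge1$ satisfy $z_0\cdots z_m\lesssim K$, and
$$\prod_{j\in\mathcal N}\Big(\frac{\sigma_j(Q)}{\sigma_j(E_Q)}\Big)^{1/p_j}=\prod_{j\in\mathcal N}z_j^{q_j-1}\lesssim K^{q-1}.$$
Therefore
$$\|\AS(\ff)\|_{L^p(\sigma_0)}\lesssim DK^q\prod_{j\in\mathcal N}\Big(\sum_{Q\in\mathcal S}\sigma_j(E_Q)H_j(Q)^{p_j}\Big)^{1/p_j}\lesssim K^\gamma\prod_{j\in\mathcal N}\|h_j\|_{L^{p_j}(\sigma_j)}.$$
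The last step uses that the dyadic maximal operator with respect to $\sigma_j$ is bounded on $L^{p_j/r}(\sigma_j)$, uniformly in $\sigma_j$. Together with \eqref{sparse}, this proves \eqref{strongeq}.

\subsection{The lower bound}
We give each $\sigma_j$ its own lacunary sequence of singularities. Their effects multiply in the commutator but not in the characteristic. Lacunary power weights with localized logarithmic symbols are used for a linear weak type problem in \cite{MRS}.

Fix pairwise disjoint closed intervals $J_0,\dots,J_m\subset(1,2)$. For $0\le i\le m$ let
$$\mathcal J_i=\{\pm2^{-r}J_i:r\in\mathbb Z\},\qquad\beta_i=\beta_{\mathcal J_i}.$$
The symbols are $b_l=\beta_0-\beta_{\pi(l)}$. For large $K$ put
$$\e_i=K^{-q_i},\qquad U_i=1+\e_ie^{(1-\e_i)\beta_i},\qquad Z_i=\{1/\e_i<\beta_i<2/\e_i\},$$
and let $W_r=[2^{-r},2^{1-r})$. We have $U_i\ge1$, and $U_i\le2$ outside the intervals of $\mathcal J_i$. By Lemma~\ref{bump},
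\begin{equation}\label{U}
[U_i]_{A_1}\lesssim K^{q_i},\qquad \int_{\pm W_r}U_i\approx\int_{(\pm W_r)\cap Z_i}U_i\approx2^{-r}.
\end{equation}
Choose an index $*\in\{0,\dots,m\}$ with $q_*=q$, and write $\e=\e_*$. Let $v_*=|x|^{\e-1}U_*$, and $v_i=U_i$ for $i\ne*$. Define
$$\sigma_j=v_j\prod_{i\ne j}v_i^{-1/(mq_i-1)},\qquad 0\le j\le m .$$
Note that $mq_i>1$ and $\sum_{j\ne i}1/q_j=(mq_i-1)/q_i$. Hence $\prod_j\sigma_j^{1/q_j}=1$, so the weights $w_j=\sigma_j^{1-p_j}$, $1\le j\le m$, satisfy $\nu_{\vec w}=\sigma_0$. For the same reason,
\begin{equation}\label{charv}
\prod_{j=0}^m\av{\sigma_j}^{1/q_j}\le\prod_{j=0}^m\Big(\frac{\av{v_j}}{\inf_Qv_j}\Big)^{1/q_j}.
\end{equation}

Let $c_0>0$ be small, depending on the $J_i$. If $|Q|\le c_0\operatorname{dist}(Q,0)$, then $|x|$ is comparable to a constant on $Q$, and $Q$ meets at most one interval of $\bigcup_i\mathcal J_i$. So one factor on the right of \eqref{charv} is $O(K)$ and the others are $O(1)$. Otherwise $Q\subset[-\rho,\rho]$ with $\rho\approx|Q|$. Then \eqref{U} gives $\av{v_j}\lesssim1$ for $j\ne*$ and $\av{v_*}\lesssim\rho^{\e-1}/\e$, while $\inf_Qv_*\ge\rho^{\e-1}$. We conclude that $[\vec w]_{A_{\vec P}}\lesssim K$.

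On $Z_j$ we have $\sigma_j\approx|x|^{\eta_j}U_j$, where $\eta_*=\e-1$ and $\eta_j=(1-\e)/(mq-1)$ for $j\ne*$. Put $a_j=(1+\eta_j)/q_j>0$. Then $\sum_{j=0}^ma_j=m$ and $a_*=\e/q$. Let $N=\lfloor1/\e\rfloor$ and
$$f_j(y)=|y|^{a_j-1}U_j(y)\chi_{Z_j}(y)\sum_{r=1}^{2N}\chi_{-W_r}(y),\qquad1\le j\le m .$$
Where $f_j\neq0$ we have $f_j^{p_j}w_j\approx|y|^{-1}U_j$. So by \eqref{U}, for $1\le r\le2N$,
\begin{equation}\label{masses}
\|f_j\|_{L^{p_j}(w_j)}\approx N^{1/p_j},\qquad\int_{-W_r}f_j\approx2^{-ra_j},\qquad\sigma_0(W_r\cap Z_0)^{1/p}\approx2^{-ra_0}.
\end{equation}
Also $2^{ra_*}\approx1$ in this range.

Let $x\in W_r\cap Z_0$. The integrand in \eqref{formula} is nonnegative, because $y_1<0<x$ and
$$b_l(x)-b_l(y_j)=\beta_0(x)+\beta_j(y_j)\ge K^{\max(q_0,q_j)}\qquad(j=\pi(l),\ y_j\in Z_j).$$
Thus $\Rb(\ff)(x)\ge K^{\gamma-q}\,\mathcal R(\ff)(x)$.

If $*\ne0$, take $1\le r\le N$. Restrict $y_*$ to $\bigcup_{s=N+1}^{2N}(-W_s)$ and the other $y_j$ to $-W_r$. There $\kappa\approx2^{rm}$, so
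$$\mathcal R(\ff)(x)\gtrsim N2^{r(a_0+a_*)}\approx N2^{ra_0}.$$
If $*=0$, take $N<r\le2N$. For $1\le s\le N$ we have $\kappa\approx2^{sm}$ on $(-W_s)^m$, so
$$\mathcal R(\ff)(x)\gtrsim\sum_{s=1}^N2^{sa_0}\approx N2^{ra_0}.$$
In both cases there are $N$ admissible values of $r$, and \eqref{masses} gives
$$\|\Rb(\ff)\|_{L^p(\sigma_0)}\gtrsim K^{\gamma-q}N^{1+1/p}\approx K^\gamma\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)}.$$
Replacing $K$ by a small constant multiple of $K$ completes the proof. \qed

\section{Proof of Theorem \ref{upper}}\label{secupper}

In this section $m\ge2$, $K=[\vec w]_{A_{\vec1}}$ and $\nu=\nu_{\vec w}$. Write $\uw_j(Q)=\inf_Qw_j$. The $A_{\vec1}$ condition says that
\begin{equation}\label{V}
\nu(Q)\le V(Q):=K^{1/m}|Q|\prod_{j=1}^m\uw_j(Q)^{1/m}.
\end{equation}
In particular $[\nu]_{A_\infty}\le[\nu]_{A_1}\le K^{1/m}$, so the last assertion of the theorem follows from \eqref{uppereq}. For a family of cubes $\mathcal F$ put
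$$\Sigma(\mathcal F)=\sum_{Q\in\mathcal F}\nu(Q).$$
The proof rests on three estimates for this sum. The first comes from the weak type bound for the multilinear maximal function \cite{LOPTT}. The other two do not involve $[\nu]_{A_\infty}$.

\begin{lemma}\label{packing}
Let $g_j\ge0$ and $\int g_jw_j\le G_j$, where $0<G_j<\infty$, and put $X=(K\prod_jG_j)^{1/m}$. Let $0<\lambda\le1$, and let $\mathcal F$ be a finite sparse family such that $\prod_j\av{g_j}\ge\lambda$ for all $Q\in\mathcal F$.
\begin{enumerate}
\item[(a)] We have $\nu(\bigcup_{Q\in\mathcal F}Q)\le X\lambda^{-1/m}$ and $\Sigma(\mathcal F)\lesssim[\nu]_{A_\infty}X\lambda^{-1/m}$.
\item[(b)] Let $\tau>0$. If every $Q\in\mathcal F$ satisfies
\begin{equation}\label{good}
\int_Qg_jw_j\le\frac{2mG_j}\tau\,\nu(Q),\qquad j=1,\dots,m,
\end{equation}
then $\Sigma(\mathcal F)\lesssim\lambda^{-1}X^m\tau^{1-m}$.
\item[(c)] Let $B\ge2$. If $\av{g_j}\le B$ for all $j$ and all $Q\in\mathcal F$, then
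$$\Sigma(\mathcal F)\lesssim(\log(B/\lambda))^mX\lambda^{-1/m}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu_j(Q)=\uw_j(Q)\int_Qg_j\le\int_Qg_jw_j$. For $Q\in\mathcal F$,
\begin{equation}\label{basic}
\lambda V(Q)^m\le K\prod_{j=1}^m\mu_j(Q).
\end{equation}

(a) Take $m$-th roots in \eqref{basic}, sum over the maximal cubes of $\mathcal F$ and apply H\"older's inequality. This gives the first bound, and \eqref{carleson} gives the second.

(b) By \eqref{good} and \eqref{V}, $\mu_j(Q)\le2mG_jV(Q)/\tau$. Fix $i$ and use this in \eqref{basic} for all $j\ne i$. We obtain
\begin{equation}\label{anyi}
V(Q)\lesssim\lambda^{-1}X^m\tau^{1-m}\,\frac{\mu_i(Q)}{G_i},\qquad Q\in\mathcal F,\quad 1\le i\le m .
\end{equation}
We shall choose $i$ according to which weight has just increased.

Let $e_j(Q)=\lfloor\log_2\uw_j(Q)\rfloor$; these integers do not decrease when $Q$ shrinks. Let $\mathcal P_i$ consist of the $P\in\mathcal F$ such that $e_i(Q)<e_i(P)$ for all $Q\in\mathcal F$ with $Q\supsetneq P$. The cubes of $\mathcal P_i$ containing a given point have distinct values of $e_i$. Hence $\sum_{P\in\mathcal P_i}\uw_i(P)\chi_P\le4w_i$ a.e., and
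\begin{equation}\label{Pi}
\sum_{P\in\mathcal P_i}\mu_i(P)\le4G_i .
\end{equation}

Given $Q\in\mathcal F$, let $P$ be the largest cube of $\mathcal F$ which contains $Q$ and has $e_j(P)=e_j(Q)$ for all $j$. If $P$ is maximal in $\mathcal F$, it lies in every $\mathcal P_i$. If not, the next larger cube of $\mathcal F$ has a smaller value of some $e_i$. So do all the larger ones, and $P\in\mathcal P_i$. Moreover, $V(Q)/|Q|\le2V(P)/|P|$. By sparseness,
$$\Sigma(\mathcal F)\le2\sum_{i=1}^m\sum_{P\in\mathcal P_i}\frac{V(P)}{|P|}\sum_{Q\in\mathcal F,\,Q\subset P}|Q|\lesssim\sum_{i=1}^m\sum_{P\in\mathcal P_i}V(P).$$
Now apply \eqref{anyi} and \eqref{Pi}.

(c) All the averages $\av{g_j}$ lie in $[\lambda B^{1-m},B]$. So we can split $\mathcal F$ into $O((\log(B/\lambda))^m)$ families $\mathcal F'$, on each of which $\lambda_j\le\av{g_j}<2\lambda_j$ for some numbers with $\prod_j\lambda_j\ge2^{-m}\lambda$. For $u>0$, sparseness and passage to maximal cubes give
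$$\sum_{Q\in\mathcal F':\ \uw_j(Q)>u}|Q|\lesssim\frac1{\lambda_j}\int_{\{w_j>u\}}g_j .$$
Integrating in $u$, we get $\sum_{Q\in\mathcal F'}|Q|\uw_j(Q)\lesssim G_j/\lambda_j$. By \eqref{V} and H\"older's inequality, $\Sigma(\mathcal F')\lesssim X\lambda^{-1/m}$.
\end{proof}

The next lemma converts Orlicz norms into averages. The case $\lambda=1$, $k_1=\dots=k_m=1$ is the main step in the proof of \cite[Theorem 4.1]{PPTT}.

\begin{lemma}\label{orlicz}
Let $f_j\ge0$ be bounded and let $0<\lambda\le1$. If $\prod_j\|f_j\|_{\Phi_{k_j},Q}\ge\lambda$, then
$$\prod_{j=1}^m\av{\Phi_k(f_j)}\gtrsim\lambda\,(\log(e/\lambda))^{-k}.$$
\end{lemma}

\begin{proof}
Let $\alpha_j=\|f_j\|_{\Phi_{k_j},Q}$, so that $\av{\Phi_{k_j}(f_j/\alpha_j)}=1$. By submultiplicativity and $\Phi_{k_j}\le\Phi_k$,
\begin{equation}\label{small}
\av{\Phi_k(f_j)}\ge\alpha_j\big(1+\log^+(1/\alpha_j)\big)^{-k_j}.
\end{equation}
We may suppose that $\alpha_1$ is the largest of the $\alpha_j$. If $\alpha_1\le1$, then every $\alpha_j\ge\lambda$, and it suffices to multiply the inequalities \eqref{small}.

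Let $\alpha_1>1$. Then $\alpha_j\ge\lambda\alpha_1^{1-m}$, so \eqref{small} gives
$$\av{\Phi_k(f_j)}\gtrsim\alpha_j\big(\log(e/\lambda)\log(e\alpha_1)\big)^{-k_j},\qquad j\ge2 .$$
The set $\{f_1\le\alpha_1/2\}$ contributes at most $1/2$ to $\av{\Phi_{k_1}(f_1/\alpha_1)}$. On its complement,
$$\Phi_k(f_1)\gtrsim\alpha_1\Phi_{k_1}(f_1/\alpha_1)(\log(e\alpha_1))^{k-k_1}.$$
Thus $\av{\Phi_k(f_1)}\gtrsim\alpha_1(\log(e\alpha_1))^{k-k_1}$. Since $k-k_1=\sum_{j\ge2}k_j$, the powers of $\log(e\alpha_1)$ cancel in the product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
By \eqref{sparse}, homogeneity and the doubling property of $\Phi_k$, it suffices to estimate
$$\tau=\nu(\{\AS(\ff)>1\})$$
for a finite sparse family $\mathcal S$, a set $\Gamma$, and $f_j\ge0$. Note that $\tau<\infty$. Put $g_j=\Phi_k(f_j)\ge f_j$ and $G_j=\int g_jw_j$. We may assume that $\tau>0$ and $0<G_j<\infty$. Let $L\ge2$ be the least integer such that $B:=2^L\ge[\nu]_{A_\infty}$. Take $X$ as in Lemma~\ref{packing} and set $Y=B^{k/m}X$. We shall show that
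\begin{equation}\label{goal}
\tau\lesssim Y+Y^m\tau^{1-m}\log L .
\end{equation}
Whichever term on the right is larger, this gives $\tau^m\lesssim Y^m\log L$, which is the required bound.

Call $Q\in\mathcal S$ \emph{good} if it satisfies \eqref{good}. For each $j$, the maximal cubes violating the $j$-th inequality in \eqref{good} have total $\nu$-measure at most $\tau/(2m)$. So the cubes which are not good cover a set of $\nu$-measure at most $\tau/2$. Discarding such a set is a standard device; see \cite{FN} for its use with sparse bounds.

\medskip
\noindent\emph{Case 1: $\#\Gamma=k$.} Here $\AS(\ff)=\sum_Qa_Q\,\omega_{\Gamma,Q}\chi_Q$, where
$$a_Q=\prod_j\av{f_j}\le\prod_j\av{g_j}.$$
By Lemma~\ref{packing}(a), the cubes with $a_Q>B^{-k}$ cover a set of $\nu$-measure at most $Y$. For integers $s\ge0$ let
$$\lambda_s=2^{-s-1}B^{-k},\qquad\mathcal S_s=\{Q\text{ good}:\ \lambda_s<a_Q\le2\lambda_s\}.$$
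Outside the two exceptional sets only the families $\mathcal S_s$ contribute to $\AS(\ff)$. By \eqref{JN}, $\int_Q\omega_{\Gamma,Q}\,\nu\lesssim B^k\nu(Q)$. So Chebyshev's inequality gives
\begin{equation}\label{cheb}
\frac\tau2\le Y+C\sum_{s\ge0}2^{-s}\Sigma(\mathcal S_s).
\end{equation}
As $m\ge2$, we have $2^{-s}X\lambda_s^{-1/m}\lesssim2^{-s/2}Y$. Put $s_0=2m\log_2L$.

For small $s$, Lemma~\ref{packing}(b) gives
$$\sum_{s\le s_0}2^{-s}\Sigma(\mathcal S_s)\lesssim(s_0+1)Y^m\tau^{1-m}\lesssim Y^m\tau^{1-m}\log L .$$
For large $s$, Lemma~\ref{packing}(a) gives
$$\sum_{s>2L}2^{-s}\Sigma(\mathcal S_s)\lesssim BY\sum_{s>2L}2^{-s/2}\lesssim Y .$$

In the remaining range $s_0<s\le2L$, let $\mathcal S_s'$ consist of the $Q\in\mathcal S_s$ with $\av{f_j}\le B$ for all $j$, and let $\mathcal S_s''=\mathcal S_s\setminus\mathcal S_s'$. We apply Lemma~\ref{packing}(c) to $\mathcal S_s'$, with $f_j$ in place of $g_j$. Since $\log(B/\lambda_s)\lesssim L$,
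$$\sum_{s_0<s\le2L}2^{-s}\Sigma(\mathcal S_s')\lesssim L^mY\sum_{s>s_0}2^{-s/2}\lesssim Y .$$
If $Q\in\mathcal S_s''$, then $\av{f_j}>B$ for some $j$. For this $j$, Jensen's inequality and $k\ge1$ give
$$\av{g_j}\ge\Phi_k(\av{f_j})\ge\tfrac12L\av{f_j}.$$
Hence $\prod_j\av{g_j}\ge L\lambda_s/2$. Lemma~\ref{packing}(b) with $\lambda=L\lambda_s/2\le1$ yields
$$\sum_{s_0<s\le2L}2^{-s}\Sigma(\mathcal S_s'')\lesssim\sum_{s\le2L}\frac{Y^m\tau^{1-m}}L\lesssim Y^m\tau^{1-m}.$$
Inserting these four bounds in \eqref{cheb} proves \eqref{goal}.

\medskip
\noindent\emph{Case 2: $\#\Gamma<k$.} Now there is a factor $B$ to spare. By \eqref{holder} with $\sigma=1$,
$$\AS(\ff)\lesssim\sum_Qa_Q\,\omega_{\Gamma,Q}\chi_Q,\qquad a_Q=\prod_j\|f_j\|_{\Phi_{k_j},Q}.$$
By Lemmas~\ref{orlicz} and \ref{packing}(a), the cubes with $a_Q>1$ cover a set of $\nu$-measure $O(X)$. Let $\mathcal S_s$ now consist of the good cubes with $2^{-s-1}<a_Q\le2^{-s}$. As before,
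$$\frac\tau2\le CX+CB^{k-1}\sum_{s\ge0}2^{-s}\Sigma(\mathcal S_s).$$
By Lemma~\ref{orlicz}, $\prod_j\av{g_j}\gtrsim2^{-s}(1+s)^{-k}$ on $\mathcal S_s$. We use Lemma~\ref{packing}(b) for $s\le4kL$ and Lemma~\ref{packing}(a) for $s>4kL$. This gives
$$\tau\lesssim X+B^{k-1}L^{k+1}X^m\tau^{1-m}+B^kX\sum_{s>4kL}2^{-s/2}(1+s)^{k/m}.$$
Since $L^{k+1}\lesssim B$ and the last sum is $O(B^{-k})$, we obtain \eqref{goal} again.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{additive}]
Here constants may depend on $K$. We may take all $t_j=1$. Put $F_j=|f_j|w_j/\nu$, so that the sum in the statement is $G=\sum_j\int\Phi_{k_j}(F_j)\,\nu$. By \eqref{holder},
$$\uw_j(Q)\int_Q\omega_{\Gamma_j,Q}|f_j|\le\int_Q\omega_{\Gamma_j,Q}F_j\,\nu\lesssim\nu(Q)\|F_j\|_{\Phi_{k_j},Q,\nu}.$$
Multiplying these inequalities and using \eqref{V}, we get
$$\AS(\ff)\lesssim\sum_Qa_Q\,\omega_{\Gamma,Q}\chi_Q,\qquad a_Q=\prod_j\|F_j\|_{\Phi_{k_j},Q,\nu}.$$
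If $s\ge0$ and $a_Q>2^{-s}$, one of the factors exceeds $2^{-s/m}$, and so
$$\nu(Q)\le\Phi_k(2^{s/m})\sum_j\int_Q\Phi_{k_j}(F_j)\,\nu .$$
Thus these cubes cover a set of $\nu$-measure at most $\Phi_k(2^{s/m})G$. Remove the cubes with $a_Q>1$, and apply Chebyshev's inequality, \eqref{JN} and \eqref{carleson} to the rest. Since $m\ge2$,
$$\nu(\{\AS(\ff)>1\})\lesssim G\sum_{s\ge0}2^{-s}\Phi_k(2^{s/m})\lesssim G .$$
The proposition now follows from \eqref{sparse} and doubling.
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{seclower}

We use a weight concentrated on a Cantor set, in the spirit of the examples for the Muckenhoupt--Wheeden conjectures in \cite{RT,LNO,O}. Each of the $N$ generations of our set contributes an independent heavy-tailed term. As in the St.~Petersburg game, the sum has size $N\log N$ with high probability. The parameters are a small $\delta\le1/10$, to be fixed in Step~3, an integer $N$ with $H_N:=\sum_{d=1}^N1/d\ge4$, and a number $A\ge N$. Until $\delta$ is fixed, implicit constants do not depend on it.

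\medskip
\noindent\emph{Step 1. The weight.}
Let $\mathcal I_0=\{[0,1)\}$. For $0\le t<N$, divide each $I\in\mathcal I_t$ into $N$ equal \emph{cells}. In each cell take the concentric interval of relative length $\delta$. These are the \emph{children} of $I$, and they make up $\mathcal I_{t+1}$. Thus $\mathcal I_t$ consists of $N^t$ intervals of length $\ell_t=(\delta/N)^t$, and their union $\Omega_t$ has measure $\delta^t$. A child leaves two \emph{gaps} in its cell, each longer than the child. The gaps of all generations are pairwise disjoint.

Let $\beta=\beta_{\mathcal I_N}$ and $\Omega_{N+1}=\emptyset$. Put $v=1$ outside $\Omega_1$ and $v=\delta^{-t}$ on $\Omega_t\setminus\Omega_{t+1}$ for $1\le t\le N$. Define
$$\nu=v\,e^{(1-1/A)\beta},\qquad\vec w=(\nu^m,1,\dots,1).$$
Then $\nu_{\vec w}=\nu$ and $[\vec w]_{A_{\vec1}}=[\nu]_{A_1}^m$. We claim that
\begin{equation}\label{A1}
[\nu]_{A_1}\lesssim\delta^{-2}A .
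\end{equation}

For $I\in\mathcal I_t$ and $t\le s\le N$ we have $|I\cap\Omega_s|=\delta^{s-t}|I|$. So by Lemma~\ref{bump},
\begin{equation}\label{nuI}
\nu(I)\le(N+A)\delta^{-t}|I|\le2A\delta^{-t}|I| .
\end{equation}
Given an interval $Q$, let $t$ be the largest index such that $Q$ lies in a member of $\mathcal I_t$, with $t=0$ if there is none. Then $\nu\ge v\ge\delta^{-t}$ on $Q$. If $t\ge N-1$, then $v\le\delta^{-t-1}$, and Lemma~\ref{bump} gives $\av\nu\lesssim\delta^{-1}A\inf_Q\nu$. Suppose that $t\le N-2$. If $Q$ meets $J\in\mathcal I_{t+2}$, it is not contained in the cell of $J$, so it covers one of the gaps next to $J$. The total length of such $J$ is therefore at most $|Q|$. By \eqref{nuI},
$$\nu(Q)\le\delta^{-t-1}|Q|+2A\delta^{-t-2}|Q|,$$
and \eqref{A1} follows.

\medskip
\noindent\emph{Step 2. The test functions.}
For $I\in\mathcal I_t$ with $0\le t<N$, let $I^-$ be the interval of length $\ell_t/N$ adjacent to $I$ on the left. For $t\ge1$ it lies in the left gap of $I$. The intervals $I^-$ are pairwise disjoint and at a positive distance from $\Omega_N$. Define
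$$f_1=N\sum_{t=0}^{N-1}\delta^{t(m-1)}\sum_{I\in\mathcal I_t}\chi_{I^-},\qquad f_2=\dots=f_m=h:=\delta^{-N}\chi_{\Omega_N\cap\{\beta\le1\}}.$$
When $m=1$ only $f_1$ is present. For $I\in\mathcal I_t$,
\begin{equation}\label{mass}
\int_{I^-}f_1=\delta^{t(m-1)}\ell_t\quad(t<N),\qquad\int_Ih=(1-e^{-1})\delta^{-t}\ell_t\quad(t\le N).
\end{equation}
Since $w_1\le\delta^{-tm}$ on $I^-$ and $N^t\ell_t=\delta^t$, each generation contributes at most $1$ to $\int f_1w_1$. Therefore
\begin{equation}\label{norms}
\prod_{j=1}^m\int f_jw_j\le N,\qquad\prod_{j=1}^m\|f_j\|_\infty\le N\delta^{-N(m-1)}.
\end{equation}

\medskip
\noindent\emph{Step 3. A pointwise lower bound.}
Take all the symbols equal to $\beta$. Let $x\in\Omega_N$ satisfy $A<\beta(x)<2A$. For $0\le t<N$, let $I_t\in\mathcal I_t$ be the interval containing $x$, and suppose that $x$ lies in the $d_t$-th cell of $I_t$, counted from the left.

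Every factor $\beta(x)-\beta(y_j)$ in \eqref{formula} lies in $[A/2,2A]$ where $f_j(y_j)\ne0$. Also, $\kappa>0$ when $y_1\in I_t^-$. Hence
\begin{equation}\label{split}
\Rb(\ff)(x)\ge A^k\sum_{t=0}^{N-1}\big(2^{-k}\mathcal M_t-2^k\mathcal E_t\big),
\end{equation}
where
$$\mathcal M_t=\int_{\{y_1\in I_t^-\}}\kappa\prod_jf_j(y_j)\,dy,\qquad
\mathcal E_t=\sum_{J\in\mathcal I_t\setminus\{I_t\}}\int_{\{y_1\in J^-\}}|\kappa|\prod_jf_j(y_j)\,dy .$$

To bound $\mathcal M_t$ from below, let $r=d_t\ell_t/N$ and restrict $y_2,\dots,y_m$ to the first $d_t$ cells of $I_t$. By \eqref{mass}, the integral of $h$ over these cells is $(1-e^{-1})\delta^{-t}r$. On this region $r/4\le x-y_1\le2r$ and $|x-y_j|\le r$ for $j\ge2$, so $\kappa\gtrsim r^{-m}$. Thus
\begin{equation}\label{main}
\mathcal M_t\gtrsim r^{-m}\,\delta^{t(m-1)}\ell_t\,(\delta^{-t}r)^{m-1}=N/d_t .
\end{equation}

To bound $\mathcal E_t$, note that \eqref{mass} gives $\int_{x-\rho}^{x+\rho}h\le4\delta^{-t}\rho$ for $\rho\ge\ell_t$. If $\rho=|x-y_1|\ge\ell_t$, a dyadic decomposition in $\max_j|x-y_j|$ yields
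\begin{equation}\label{inner}
\int|\kappa|\prod_{j=2}^mh(y_j)\,dy_2\cdots dy_m\lesssim\sum_{a\ge0}\frac{(\delta^{-t}2^a\rho)^{m-1}}{(2^a\rho)^m}\lesssim\frac{\delta^{-t(m-1)}}{|x-y_1|}.
\end{equation}
Given $J\in\mathcal I_t\setminus\{I_t\}$, let $s<t$ be the largest index with $J\subset I_s$. Then $J$ lies in a child $P$ of $I_s$ whose cell is $i$ places from the cell containing $x$, for some $1\le i<N$. Since $J^-$ lies in the concentric triple of $P$, every $y_1\in J^-$ satisfies
$$|x-y_1|\ge(i-2\delta)\frac{\ell_s}N\ge\frac{i\,\ell_s}{2N}\ge\ell_t .$$
At most $2N^{t-s-1}$ intervals $J$ correspond to a given pair $(s,i)$. So by \eqref{mass} and \eqref{inner},
\begin{equation}\label{error}
\mathcal E_t\lesssim\sum_{s<t}\sum_{i=1}^NN^{t-s-1}\frac{N\ell_t}{i\,\ell_s}=H_N\sum_{s<t}\delta^{t-s}\le2\delta H_N .
\end{equation}

By \eqref{split}, \eqref{main} and \eqref{error}, there are $c_1,c_2>0$, depending only on $n$, $m$ and $k$, such that
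\begin{equation}\label{pointwise}
\Rb(\ff)(x)\ge A^k\Big(c_1\sum_{t=0}^{N-1}\frac N{d_t}-c_2\delta NH_N\Big).
\end{equation}
We now fix $\delta=\min(1/10,\,c_1/(4c_2))$.

\medskip
\noindent\emph{Step 4. The level set.}
The intervals of $\mathcal I_N$ correspond bijectively to the sequences $(d_0,\dots,d_{N-1})\in\{1,\dots,N\}^N$. If one of them is chosen uniformly at random, the variables $N/d_t$ are independent. Each has mean $H_N$ and second moment $N\sum_{d\le N}d^{-2}\le2N$. By Chebyshev's inequality, the probability that $\sum_tN/d_t\le NH_N/2$ is at most $8/H_N^2\le1/2$.

So for at least half of the intervals $J\in\mathcal I_N$, \eqref{pointwise} gives
$$\Rb(\ff)>\Lambda:=\tfrac14c_1A^kNH_N\qquad\text{on }J\cap\{A<\beta<2A\}.$$
By Lemma~\ref{bump}, these sets have total $\nu$-measure at least $\frac12(e^{-1}-e^{-2})A$. In view of \eqref{norms},
\begin{equation}\label{final}
\Lambda\,\nu(\{|\Rb(\ff)|>\Lambda\})^m\gtrsim A^{m+k}\log N\prod_{j=1}^m\int f_jw_j .
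\end{equation}

\medskip
\noindent\emph{Step 5. Choice of the parameters.}
Given a large $K$, take $A=cK^{1/m}$, with $c$ so small that \eqref{A1} gives $[\vec w]_{A_{\vec1}}\le K$. Let $N$ be the largest integer such that
$$N\le A\qquad\text{and}\qquad\delta^{-N(m-1)}\le A .$$
Then $N\approx K$ if $m=1$, and $N\approx\log K$ if $m\ge2$. In both cases $\log N\approx\mathcal L_m(K)$.

Since $k\ge1$ and $K$ is large, \eqref{norms} gives $\prod_j\|f_j\|_\infty\le NA\le\Lambda$. Choose $t_j\ge\|f_j\|_\infty$ with $t_1\cdots t_m=\Lambda$, and put $\tilde f_j=f_j/t_j$. Then $0\le\tilde f_j\le1$, and \eqref{final} becomes
$$\nu(\{|\Rb(\tilde f_1,\dots,\tilde f_m)|>1\})^m\gtrsim K^{1+k/m}\mathcal L_m(K)\prod_{j=1}^m\int\tilde f_jw_j .$$

So far the symbol $\beta=\beta^{(N)}$ depends on $N$. To remove this dependence, let
$$b(x)=\sum_{N:\,H_N\ge4}\beta^{(N)}(x-3N).$$
This function is in $BMO$ by Lemma~\ref{bump}, and it agrees with $\beta^{(N)}(x-3N)$ on $[3N-1,3N+1]$. Translating the weights and the test functions by $3N$ completes the proof. \qed

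\begin{remark}
The hypothesis $k\ge1$ in Theorem~\ref{upper} is essential. Steps 1--4 remain valid for $k=0$. With $N=\lfloor A\rfloor$, \eqref{final} shows that the norm of
$$\mathcal R:L^1(w_1)\times\dots\times L^1(w_m)\to L^{1/m,\infty}(\nu_{\vec w})$$
can be as large as $cK\log K$ when $[\vec w]_{A_{\vec1}}\le K$, for every $m$. For $m=n=1$ this is the theorem of \cite{LNO}. The order is exact also for $m\ge2$: start from the sparse bound for $T$ in \cite{DHL}, and repeat Case~1 of Section~\ref{secupper} with $k=0$, using Lemma~\ref{packing}(b) for all $s\le2L$. This gives $\tau^m\lesssim LX^m$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMMST} \'A. B\'enyi, J. M. Martell, K. Moen, E. Stachura and R. H. Torres, \emph{Boundedness results for commutators with BMO functions via weighted estimates: a comprehensive approach}, Math. Ann. 376 (2020).

\bibitem{CPP} D. Chung, M. C. Pereyra and C. P\'erez, \emph{Sharp bounds for general commutators on weighted Lebesgue spaces}, Trans. Amer. Math. Soc. 364 (2012).

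\bibitem{CRW} R. R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. 103 (1976).

\bibitem{CR} J. M. Conde-Alonso and G. Rey, \emph{A pointwise estimate for positive dyadic shifts and some applications}, Math. Ann. 365 (2016).

\bibitem{DHL} W. Dami\'an, M. Hormozi and K. Li, \emph{New bounds for bilinear Calder\'on--Zygmund operators and applications}, Rev. Mat. Iberoam. 34 (2018).

\bibitem{DLR} C. Domingo-Salazar, M. T. Lacey and G. Rey, \emph{Borderline weak-type estimates for singular integrals and square functions}, Bull. Lond. Math. Soc. 48 (2016).

\bibitem{FN} D. Frey and Z. Nieraeth, \emph{Weak and strong type $A_1$--$A_\infty$ estimates for sparsely dominated operators}, J. Geom. Anal. 29 (2019).

\bibitem{GT} L. Grafakos and R. H. Torres, \emph{Multilinear Calder\'on--Zygmund theory}, Adv. Math. 165 (2002).

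\bibitem{HP} T. Hyt\"onen and C. P\'erez, \emph{Sharp weighted bounds involving $A_\infty$}, Anal. PDE 6 (2013).

\bibitem{IR} G. H. Iba\~nez-Firnkorn and I. P. Rivera-R\'ios, \emph{Sparse and weighted estimates for generalized H\"ormander operators and commutators}, Monatsh. Math. 191 (2020); arXiv:1704.01018.

\bibitem{KO} I. Kunwar and Y. Ou, \emph{Two-weight inequalities for multilinear commutators}, New York J. Math. 24 (2018); arXiv:1710.07392.

\bibitem{LN} A. K. Lerner and F. Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. 37 (2019).

\bibitem{LNO} A. K. Lerner, F. Nazarov and S. Ombrosi, \emph{On the sharp upper bound related to the weak Muckenhoupt--Wheeden conjecture}, Anal. PDE 13 (2020).

\bibitem{LOP} A. K. Lerner, S. Ombrosi and C. P\'erez, \emph{$A_1$ bounds for Calder\'on--Zygmund operators related to a problem of Muckenhoupt and Wheeden}, Math. Res. Lett. 16 (2009).

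\bibitem{LOPTT} A. K. Lerner, S. Ombrosi, C. P\'erez, R. H. Torres and R. Trujillo-Gonz\'alez, \emph{New maximal functions and multiple weights for the multilinear Calder\'on--Zygmund theory}, Adv. Math. 220 (2009).

\bibitem{LORR} A. K. Lerner, S. Ombrosi and I. P. Rivera-R\'ios, \emph{On pointwise and weighted estimates for commutators of Calder\'on--Zygmund operators}, Adv. Math. 319 (2017).

\bibitem{Li} K. Li, \emph{Multilinear commutators in the two-weight setting}, Bull. Lond. Math. Soc. 54 (2022); arXiv:2006.09071.

\bibitem{LMS} K. Li, K. Moen and W. Sun, \emph{The sharp weighted bound for multilinear maximal functions and Calder\'on--Zygmund operators}, J. Fourier Anal. Appl. 20 (2014).

\bibitem{MRS} A. Mair, \'O. A. Ram\'irez and C. B. Stockdale, \emph{Sharp weighted weak-type bounds for commutators of singular integrals}, arXiv:2609.31493.

\bibitem{NSS} Z. Nieraeth, C. B. Stockdale and B. Sweeting, \emph{Weighted weak-type bounds for multilinear singular integrals}, arXiv:2401.15725.

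\bibitem{O} A. Os\c{e}kowski, \emph{Explicit counterexamples to the weak Muckenhoupt--Wheeden conjecture}, Math. Z. 298 (2021).

\bibitem{P} C. P\'erez, \emph{Endpoint estimates for commutators of singular integral operators}, J. Funct. Anal. 128 (1995).

\bibitem{PPTT} C. P\'erez, G. Pradolini, R. H. Torres and R. Trujillo-Gonz\'alez, \emph{End-point estimates for iterated commutators of multilinear singular integrals}, Bull. Lond. Math. Soc. 46 (2014); arXiv:1004.4976.

\bibitem{PTru} C. P\'erez and R. Trujillo-Gonz\'alez, \emph{Sharp weighted estimates for multilinear commutators}, J. London Math. Soc. 65 (2002).

\bibitem{RT} M. C. Reguera and C. Thiele, \emph{The Hilbert transform does not map $L^1(Mw)$ to $L^{1,\infty}(w)$}, Math. Res. Lett. 19 (2012).

\bibitem{TX} J. Tan and Q. Xue, \emph{Sharp weighted inequalities for iterated commutators of a class of multilinear operators}, arXiv:2401.01714.

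\end{thebibliography}

\end{document}
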